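\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}

\title[Strong summability along sparse sequences]
{A multi-frequency decomposition with a small good function and an application to strong summability along sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Calder\'on--Zygmund decomposition for several frequencies whose good function is small, and use it to answer the strong summability form of Zalcwasser's question on subsequences of Fourier partial sums. The Fourier series of an integrable function is almost everywhere strongly summable, of every order, along polynomial sequences and along the primes. A sequence with $n_{j+1}/n_j\ge 1+(\log\log j)^{-a}$ can have this property for the order $q\ge1$ if $a>\max(q,2)$, and cannot if $a<\max(q,2)$.
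\end{abstract}

\maketitle

\section{Introduction}

A Calder\'on--Zygmund argument replaces each concentrated piece of an integrable function by a flat piece with the same integral. Nazarov, Oberlin and Thiele \cite{NOT} showed that the replacement can retain the Fourier coefficients of the piece at $N$ prescribed frequencies. The difference then cancels against each of these frequencies, and the price is a factor $N^{1/2}$ in the $L^2$ estimate for the flat piece.

Our problem involves infinitely many sets of frequencies, and the estimates for the corresponding good functions have to be summed. We therefore need good functions that are small, and our decomposition differs from that of \cite{NOT} in two ways. We let the replacement depend on the frequency. We also spread it over a much longer interval, so that many replacements overlap and cancel when their Fourier coefficients are nearly orthogonal.

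Write $e(t)=e^{2\pi it}$, $\hat h(\xi)=\int h(y)e(-\xi y)\,dy$, $p'=p/(p-1)$, and
\[
\|z_j\|_{q,N}=\Big(\frac1N\sum_{j=1}^N|z_j|^q\Big)^{1/q},\qquad
H_\xi h(x)=\mathrm{p.v.}\int\frac{h(y)e(-\xi y)}{x-y}\,dy .
\]
A \emph{system of atoms} is a finite family of real integrable functions $b_I$, indexed by disjoint intervals $I\subset[0,1/8]$, such that $b_I$ vanishes outside $I$ and $\int b_I=0$. We denote the center of $I$ by $c_I$ and put
\[
B_p=\Big(\sum_I\|b_I\|_1^p\Big)^{1/p}.
\]
The orthogonality that we require of the frequencies $\xi_1,\dots,\xi_N$ is
\begin{equation}\label{restr}
\Big\|\sum_I\hat b_I(\xi_j)\Big\|_{q,N}\le A\,(B_p+\rho B_1)
\quad\text{for every system of atoms.}
\end{equation}

\begin{theorem}\label{decomp}
Let $1<p\le2\le q<\infty$ and $0<\rho\le1$, and assume \eqref{restr}. Let $(b_I)$ be a system of atoms with $\|b_I\|_1\le4|I|$, and put $m=\sum_I|I|$. For each $1\le j\le N$ one can write
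\[
\sum_Ib_I=g_j+\sum_Ib_{I,j},\qquad \hat b_{I,j}(\xi_j)=0,
\]
in such a way that
\begin{gather}
\int\|g_j(y)\|_{q,N}^q\,dy\le C\rho^qm,\label{gsmall}\\
|\{x:\|H_{\xi_j}g_j(x)\|_{q,N}>t\}|\le Ce^{-ct/\rho}m\qquad(t\ge4),\label{gtail}
\end{gather}
and, for $x$ outside $\bigcup_I3I$,
\begin{equation}\label{bad}
\Big\|\sum_IH_{\xi_j}b_{I,j}(x)\Big\|_{q,N}\le C(1+M(x)),\qquad
M(x)=\sum_I\Big(\frac{|I|}{|x-c_I|}\Big)^{1+1/p'}.
\end{equation}
The constants $C,c>0$ depend only on $p,q,A$.
\end{theorem}

Condition \eqref{restr} always holds with $A=\rho=1$, so the interest lies in small $\rho$. The Marcinkiewicz function $M$ depends neither on the frequencies nor on $\rho$. Hence only \eqref{gtail} has to be summed when the set of frequencies varies.

We apply this to the partial sums $S_nf$ of the Fourier series of a function on $\T=\R/\Z$. Call an increasing sequence of positive integers $(n_j)$ \emph{$q$-admissible} if, for every $f\in L^1(\T)$,
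\begin{equation}\label{strong}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N|S_{n_j}f(x)-f(x)|^q=0\quad\text{for almost every }x .
\end{equation}
Marcinkiewicz \cite{Ma} proved that $n_j=j$ is $2$-admissible, and Zygmund \cite{Zy} extended this to all $q<\infty$. The same follows at once for sequences of positive lower density.

In 1936 Zalcwasser \cite{Za} proved that the arithmetic means of $S_{j^2}f$ converge almost everywhere for integrable $f$, and asked which other sequences may replace the squares. For arithmetic means, Belinsky \cite{Be} showed that some sequences fail. G\'at \cite{Ga} proved convergence whenever $n_{j+1}/n_j\ge1+j^{-\delta}$ with $0<\delta<1/2$, and Goginava \cite{Go1} recently treated polynomial sequences. See \cite{Go2,Go3} for the history and for further counterexamples. These convergence theorems concern signed averages and do not give \eqref{strong}. Strong means along subsequences go back to Salem \cite{Sa}, who considered continuous functions. For integrable functions we know of no earlier example of an admissible sequence of density zero. We prove the following.

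\begin{theorem}\label{poly}
Let $P\in\Z[t]$ be nonconstant with positive leading coefficient, and let $\mathsf p_j$ be the $j$-th prime. After finitely many terms are discarded, the sequences $P(j)$ and $P(\mathsf p_j)$ are $q$-admissible for every $q<\infty$.
\end{theorem}

In particular the arithmetic means converge along the primes. Next we determine how rare an admissible sequence can be. As in \cite{Ga}, rarity is measured by a gap condition. Put $\ell(j)=\log\log(j+15)\ge1$.

\begin{theorem}\label{gap}
Let $1\le q<\infty$ and $a>0$, and consider the condition
\begin{equation}\label{gapcond}
n_{j+1}\ge(1+\ell(j)^{-a})\,n_j\quad\text{for all }j.
\end{equation}
If $a>\max(q,2)$, some sequence satisfying \eqref{gapcond} is $q$-admissible. If $a<\max(q,2)$, then for every sequence satisfying \eqref{gapcond} there is an $f\in L^1(\T)$ whose means in \eqref{strong} are unbounded almost everywhere.
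\end{theorem}

Thus lacunary sequences, which are good for arithmetic means, are never admissible, while some admissible sequences miss lacunarity only by a power of $\log\log j$. On the other hand, slow growth and convexity do not suffice.

\begin{theorem}\label{convex}
Let $1\le\omega(j)\to\infty$. There is a convex increasing sequence with $n_j\le j\omega(j)$ which is not $1$-admissible.
\end{theorem}

We do not decide the case $a=\max(q,2)$ of Theorem \ref{gap}, and we do not characterize all admissible sequences. For arithmetic means such a characterization is also open, see \cite{Go3}.

Theorem \ref{decomp} is proved in Section \ref{secdecomp}. In Section \ref{secweak} we deduce that \eqref{restr} with $\rho=1/\ell(N)$ implies admissibility. Summing exponential tails of Hilbert transforms is an old device, see Hunt \cite{Hu}, and Di Plinio \cite{DP} used it together with a multi-frequency decomposition for lacunary partial sums. Section \ref{secsums} verifies \eqref{restr} for the sequences in our positive results, and Section \ref{secdiv} contains the negative results. We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $N$ and of the functions involved.

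\section{A decomposition with a small good function}\label{secdecomp}

\begin{proof}[Proof of Theorem \ref{decomp}]
Put $R=\rho^{-p'}\ge1$ and
\[
\calP_r(t)=\frac r{\pi(t^2+r^2)},\qquad
\calQ_r(t)=\mathrm{p.v.}\int\frac{\calP_r(y)}{t-y}\,dy=\frac t{t^2+r^2}.
\]
Define
\[
g_{I,j}(y)=\hat b_I(\xi_j)\,e(\xi_jy)\,\calP_{R|I|}(y-c_I),\qquad
b_{I,j}=b_I-g_{I,j},\qquad g_j=\sum_Ig_{I,j}.
\]
Since $\calP_r$ has integral one, $\hat b_{I,j}(\xi_j)=0$. For a subcollection $\J$ of the intervals let
\[
\Phi_j^{\J}(x)=\sum_{I\in\J}H_{\xi_j}g_{I,j}(x)=\sum_{I\in\J}\hat b_I(\xi_j)\,\calQ_{R|I|}(x-c_I).
\]

Real multiples of atoms are atoms. So if $a_I$ are real numbers with $|a_I||I|\le\beta_I$, then \eqref{restr} gives
\begin{equation}\label{coef}
\Big\|\sum_Ia_I\hat b_I(\xi_j)\Big\|_{q,N}\lesssim\Big(\sum_I\beta_I^p\Big)^{1/p}+\rho\sum_I\beta_I .
\end{equation}
If moreover $\beta_I\lesssim1/R$ for all $I$, then $R^{-1/p'}=\rho$ shows that
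\begin{equation}\label{coefsmall}
\Big\|\sum_Ia_I\hat b_I(\xi_j)\Big\|_{q,N}\lesssim\rho\,(\Sigma^{1/p}+\Sigma),\qquad\Sigma=\sum_I\beta_I .
\end{equation}

We first treat the bad function. Let $x\notin\bigcup3I$, and put $t_I=x-c_I$ and $u_I=|I|/|t_I|\le2/3$. For $y\in I$ we have $|(x-y)^{-1}-t_I^{-1}|\le|I|t_I^{-2}$. Hence, uniformly in $j$,
\[
H_{\xi_j}b_{I,j}(x)=a_I\hat b_I(\xi_j)+O(u_I^2),\qquad a_I=t_I^{-1}-\calQ_{R|I|}(t_I).
\]
The errors add up to $O(M(x))$. Furthermore
\[
|a_I||I|\le u_I\min(1,R^2u_I^2)\le\min\big(u_I,\rho^{-1}u_I^{1+1/p'}\big).
\]
As $p\ge1+1/p'$, inequality \eqref{coef} bounds the norm of the sum of the main terms by $C(M(x)^{1/p}+M(x))$. This proves \eqref{bad}.

We turn to the good function. Let $\Theta_\J(y)=\sum_{I\in\J}|I|\calP_{R|I|}(y-c_I)$. Then
\begin{equation}\label{theta}
\int\Theta_\J^s\lesssim_s\sum_{I\in\J}|I|\qquad(1\le s<\infty).
\end{equation}
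This is clear for $s=1$. For $s>1$ take $v\ge0$ with $\|v\|_{s'}=1$, and let $v^*$ be its Hardy--Littlewood maximal function. Since $R\ge1$, we have $\int\calP_{R|I|}(y-c_I)v(y)\,dy\lesssim\inf_Iv^*$. Therefore $\int\Theta_\J v\lesssim\sum_{I\in\J}\int_Iv^*$, and \eqref{theta} follows from H\"older's inequality and the maximal theorem.

Each term of $\Theta_\J$ is at most $1/R$, so \eqref{coefsmall} yields
\[
\Big\|\sum_{I\in\J}g_{I,j}(y)\Big\|_{q,N}\lesssim\rho\,\big(\Theta_\J(y)^{1/p}+\Theta_\J(y)\big).
\]
Now \eqref{theta}, with $s=q/p$ and $s=q$, gives \eqref{gsmall} and its analogue for $\J$. By the M.~Riesz theorem, applied for each $j$,
\begin{equation}\label{philq}
\int\|\Phi_j^\J(x)\|_{q,N}^q\,dx\lesssim\rho^q\sum_{I\in\J}|I| .
\end{equation}

We claim that $\varphi(x)=\|H_{\xi_j}g_j(x)\|_{q,N}$ has BMO norm $O(\rho)$. Given an interval $J$, put $D_I=R|I|+|c_I-c_J|$. Let $\J$ consist of the intervals with $D_I\le2|J|$, and let $\J'$ consist of the others. The intervals of $\J$ lie in $6J$. By \eqref{philq}, the mean of $\|\Phi_j^\J\|_{q,N}$ over $J$ is $O(\rho)$. For $I\in\J'$ and $x\in J$, the inequality $|\calQ_r'(t)|\le(t^2+r^2)^{-1}$ gives
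\[
|I|\,|\calQ_{R|I|}(x-c_I)-\calQ_{R|I|}(c_J-c_I)|\lesssim\beta_I:=|I||J|D_I^{-2}\le1/R .
\]
We have $|J|+|y-c_J|\le2D_I$ for $y\in I\in\J'$, and the intervals are disjoint. Thus
\[
\sum_{I\in\J'}\beta_I\lesssim\int\frac{|J|\,dy}{(|J|+|y-c_J|)^2}\lesssim1 .
\]
By \eqref{coefsmall}, $\|\Phi_j^{\J'}(x)-\Phi_j^{\J'}(c_J)\|_{q,N}\lesssim\rho$ on $J$. The claim follows.

Finally, consider the maximal dyadic intervals on which the mean of $\varphi$ exceeds $\rho$. These means are at most $2\rho$, and $\varphi\le\rho$ almost everywhere off the intervals. Their total length is at most $\rho^{-q}\int\varphi^q\lesssim m$, by \eqref{philq}. The John--Nirenberg inequality on each of them gives \eqref{gtail}.
\end{proof}

\section{The weak type bound}\label{secweak}

For an increasing sequence $(n_j)$ of positive integers let
\[
\calM_qf(x)=\sup_N\|S_{n_j}f(x)\|_{q,N}.
\]
We will use the Dirichlet kernel in the form
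\begin{equation}\label{dirichlet}
D_n(t)=\sin(2\pi nt)\cot(\pi t)+\cos(2\pi nt).
\end{equation}

\begin{proposition}\label{weak}
Let $1<p\le2\le q<\infty$. Suppose that for every $N$ the frequencies $n_1,\dots,n_N$ satisfy \eqref{restr} with $\rho=1/\ell(N)$ and with $A$ independent of $N$. Then $\calM_q$ is of weak type $(1,1)$, and $(n_j)$ is $q$-admissible.
\end{proposition}

\begin{proof}
Relation \eqref{strong} is obvious for trigonometric polynomials, so admissibility follows from the weak type bound by density. For that bound it suffices to find $C_0$ with
\begin{equation}\label{goal}
|\{\calM_qf>C_0\}|\lesssim\|f\|_1 .
\end{equation}
By splitting and translating, we may assume that $f$ is real and supported in $[0,1/8)$. By approximation, applied first to the supremum over finitely many $N$, we may assume that $f$ is a dyadic step function. We may also assume $\|f\|_1<1/8$, since otherwise \eqref{goal} is trivial. At the cost of a factor $2$ we restrict the supremum to $N=2^i$.

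The classical decomposition at height $1$ gives $f=g+b$, where $\|g\|_2^2\le2\|f\|_1$, and $b=\sum b_I$ is the sum of a system of atoms with $\|b_I\|_1\le4|I|$ and $m=\sum|I|\le\|f\|_1$. By Carleson's theorem \cite{Ca},
\[
|\{\sup_n|S_ng|>1\}|\lesssim\|g\|_2^2\lesssim\|f\|_1 .
\]

Let $x\in[-1/2,1/2)$ lie outside $\Omega=\bigcup3I$. The function $\cot(\pi t)-1/(\pi t)$ is bounded for $|t|\le5/8$, and $b$ is real with $\|b\|_1\le1$. Hence \eqref{dirichlet} gives
\[
|S_nb(x)|\le|H_nb(x)|+C .
\]
For each $i\ge0$ apply Theorem \ref{decomp} to the frequencies $n_1,\dots,n_{2^i}$. We obtain
\[
\|S_{n_j}b(x)\|_{q,2^i}\le C(1+M(x))+\varphi_i(x),\qquad
|\{\varphi_i>t\}|\lesssim e^{-ct\ell(2^i)}m\quad(t\ge4).
\]
Since $\ell(2^i)\gtrsim\log(i+2)$, the last bounds are summable in $i$ if $t$ is a large constant. Also $|\Omega|\le3m$ and $\int_{\R\setminus\Omega}M\lesssim m$. Thus $\calM_qb$ is bounded by a constant outside a set of measure $O(m)$, and \eqref{goal} follows.
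\end{proof}

\section{Estimates for exponential sums}\label{secsums}

By H\"older's inequality, it suffices to prove Theorem \ref{poly} and the first part of Theorem \ref{gap} for $q\ge2$. We check the hypothesis of Proposition \ref{weak}. Throughout this section $(b_I)$ is a system of atoms and $h=\sum_I\hat b_I$, so that $|h|\le B_1$.

\subsection{Polynomials and primes}

Let $(n_j)$ be one of the sequences of Theorem \ref{poly}, and put $\sigma_N(\theta)=N^{-1}\sum_{j\le N}e(n_j\theta)$. We recall the classical estimates for this sum; see \cite{Va} for the integers and \cite{Hua} for the primes. Let $X=N$ or $X=\mathsf p_N$ respectively, let $d=\deg P$, and let $Q=(\log X)^B$ with $B$ large in terms of $P$.

If $\theta$ is not within $QX^{-d}$ of a fraction with denominator at most $Q$, then $\sigma_N(\theta)=O(1/\log X)$. If $\theta=k/r+\beta$ with $(k,r)=1$, $r\le Q$ and $|\beta|\le QX^{-d}$, then
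\[
\sigma_N(\theta)=G(k/r)\int_0^1e(\beta P(Xt))\,dt+O(1/\log X).
\]
Here $G(k/r)$ is the mean of $e(kP(u)/r)$ over all residues $u$ modulo $r$, or over the reduced residues in the case of the primes. One has $|G(k/r)|\lesssim r^{-c}$ for some $c>0$, and the integral is $O((1+|\beta|X^d)^{-1/d})$.

Since $n_N$ is comparable to $X^d$, these estimates have the following consequence, with $C$ depending on $P$ and $\tau_N=C/\log(N+1)$:
\begin{equation}\label{spec}
\parbox{0.8\textwidth}{if $\tau_N\le\tau\le1$, then $\{\theta\in\T:|\sigma_N(\theta)|\ge\tau\}$ can be covered by $C\tau^{-C}$ arcs of length $1/n_N$.}
\end{equation}
The next lemma therefore completes the proof of Theorem \ref{poly}. It uses the large values argument of Hal\'asz and Montgomery \cite{Mo}, which Bourgain \cite{Bo} applied to the squares.

\begin{lemma}
Assume \eqref{spec}. For each $q\ge2$ there is a $p\in(1,2]$ such that
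\[
\|h(n_j)\|_{q,N}\lesssim B_p+\tau_N^{1/(2q)}B_1 .
\]
\end{lemma}

\begin{proof}
Let $E\subset\{1,\dots,N\}$ have cardinality $\alpha N>0$. Choose unimodular $\zeta_j$ with $\zeta_jh(n_j)=|h(n_j)|$, and put $F(y)=|E|^{-1}\sum_{j\in E}\zeta_je(-n_jy)$. Then $|F|\le1$ and $|F'|\le2\pi n_N$. As the atoms have integral zero,
\begin{align}
\frac1{|E|}\sum_{j\in E}|h(n_j)|=\sum_I\int b_IF
&\le\sum_I\|b_I\|_1\min\big(\sup_I|F|,2\pi n_N|I|\big)\notag\\
&=\int_0^1\sum_{I\in\J_\beta}\|b_I\|_1\,d\beta,\label{layer}
\end{align}
where $\J_\beta$ consists of the intervals that meet $Y_\beta=\{|F|>\beta\}$ and satisfy $2\pi n_N|I|>\beta$.

Put $\tau=\alpha\beta^2/2$. Suppose that $y_1,\dots,y_k\in Y_\beta$ satisfy $|\sigma_N(y_u-y_v)|<\tau$ for $u\ne v$. For suitable unimodular $\epsilon_u$, the Cauchy--Schwarz inequality gives
\[
k^2\beta^2\le\Big|\sum_u\epsilon_uF(y_u)\Big|^2
\le\frac1{\alpha N}\sum_{j\le N}\Big|\sum_u\epsilon_ue(-n_jy_u)\Big|^2
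\le\frac{k+k^2\tau}\alpha .
\]
Thus $k\le1/\tau$. Taking a maximal such family, we see that $Y_\beta$ is covered by at most $1/\tau$ translates of $\{|\sigma_N|\ge\tau\}$. An arc of length $1/n_N$ meets $O(1/\beta)$ intervals of $\J_\beta$. By \eqref{spec} there is thus a constant $C_1\ge1$ such that
\[
\#\J_\beta\lesssim(\alpha\beta)^{-C_1}\quad\text{for }\beta\ge\beta_0:=(2\tau_N/\alpha)^{1/2}.
\]
Define $p$ by $p'=2qC_1$. For $\beta\ge\beta_0$ the integrand in \eqref{layer} is $O((\alpha\beta)^{-1/(2q)}B_p)$, by H\"older's inequality. The remaining $\beta$ contribute at most $\min(1,\beta_0)B_1\le\beta_0^{1/q}B_1$. Hence the $k$-th largest of the numbers $|h(n_j)|$, $j\le N$, is at most
\[
C(k/N)^{-1/(2q)}\big(B_p+\tau_N^{1/(2q)}B_1\big).
\]
Summing the $q$-th powers proves the lemma.
\end{proof}

\subsection{Almost lacunary sequences}

Let $a>q\ge2$ and $\eta_j=\ell(j)^{-a}$. Define integers by
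\[
m_1=1,\qquad w_j=\lceil\eta_jm_j\rceil,\qquad m_{j+1}=\lceil(1+\eta_j)(m_j+w_j)\rceil .
\]
Choose the $n_j$ independently, with $n_j$ uniformly distributed in $\{m_j,\dots,m_j+w_j-1\}$. Every outcome satisfies \eqref{gapcond} and $n_j\le2m_j$. From $m_j\ge j$ and $m_{j+1}\le(1+\eta_j)^2m_j+3$ we get
\begin{equation}\label{growth}
\log m_N\lesssim\sum_{j\le N}(\eta_j+1/j)\lesssim N\eta_N .
\end{equation}
Let $\mu_N=N^{-1}\sum_{j\le N}\delta_{n_j}$, and let $\nu_N$ be the expectation of this random measure. We first estimate $h$ with respect to $\nu_N$ and then compare the two measures. In both proofs we write $\eta=\eta_N$.

\begin{lemma}\label{mean}
We have $\int|h|^2\,d\nu_N\lesssim B_2^2+\eta_NB_1^2$.
\end{lemma}

\begin{proof}
Order the intervals by decreasing length. At most two predecessors of $I$, one on each side, have distance less than $|I|$ from $I$. A greedy coloring therefore splits the system into three systems in which distinct intervals $I,J$ have distance at least $\min(|I|,|J|)$. It suffices to treat one of these.

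The diagonal terms of $\int|h|^2d\nu_N$ contribute at most $B_2^2$. Let $I\ne J$ and $|I|\le|J|$. We have $|\hat b_I(n_j)|\lesssim m_j|I|\|b_I\|_1$, because $\int b_I=0$. We also have $|\mathbb E\,e(n_j\theta)|\le(2w_j|\theta|)^{-1}$ for $|\theta|\le1/2$. Consequently, for $j\le N$,
\[
\big|\mathbb E\,\hat b_I(n_j)\overline{\hat b_J(n_j)}\big|
\lesssim\|b_I\|_1\|b_J\|_1\min\Big(m_j|I|,\frac1{\eta m_j|I|}\Big).
\]
Since $m_{j+1}\ge(1+\eta)m_j$ for $j\le N$, the minima have sum $O(\eta^{-3/2})$. So the off-diagonal terms contribute $O(N^{-1}\eta^{-3/2}B_1^2)$, which is $O(\eta B_1^2)$.
\end{proof}

The comparison is a one-sided restricted isometry estimate. We prove it by Maurey's sampling method, applied to level sets; compare Rudelson and Vershynin \cite{RV} and Haviv and Regev \cite{HR}.

\begin{lemma}\label{rip}
Almost surely, for all large $N$ and all real $b\in L^1([0,1/8])$,
\[
\int|\hat b|^2\,d\mu_N\lesssim\int|\hat b|^2\,d\nu_N+\eta_N\log^2(1/\eta_N)\,\|b\|_1^2 .
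\]
\end{lemma}

\begin{proof}
Put $L=\log(1/\eta)$ and $T=2m_N$, and take $N$ so large that $L\ge1$. Let $u$ range over the $O(L)$ powers of two in $[\eta^{1/2},1]$, and let $s=\lceil C_2Lu^{-2}\rceil$ with $C_2$ a large absolute constant. Let $\calF_u$ be the set of functions
\[
\phi(n)=\frac1s\sum_{r=1}^s\pm e(-ny_r),\qquad y_r\in T^{-2}\Z\cap[0,1).
\]
It has at most $(2T^2)^s$ elements.

A sum $Z$ of independent Bernoulli variables satisfies $\mathbb Ee^Z\le e^{2\mathbb EZ}$, and hence $\mathbb P(Z>2\mathbb EZ+t)\le e^{-t}$. Apply this to $Z=N\mu_N(|\phi|>3u/4)$ with $t=s\log(2T^2)+3\log N$. By \eqref{growth}, $t\lesssim N\eta Lu^{-2}$. A union bound and the Borel--Cantelli lemma show that almost surely, for all large $N$, all $u$ and all $\phi\in\calF_u$,
\begin{equation}\label{chernoff}
\mu_N(|\phi|>3u/4)\le2\nu_N(|\phi|>3u/4)+C\eta Lu^{-2}.
\end{equation}

Fix such an outcome, and let $\|b\|_1=1$. Sample $y_1,\dots,y_s$ independently with density $|b|$, and give the $r$-th term the sign of $b(y_r)$. For each $n$, Hoeffding's inequality shows that the resulting average is within $u/8$ of $\hat b(n)$, except with probability at most $\eta$. Rounding the $y_r$ down to $T^{-2}\Z$ changes the average by at most $2\pi/T\le u/8$ when $0\le n\le T$ and $N$ is large. So some $\phi\in\calF_u$ satisfies
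\[
(\mu_N+\nu_N)(|\phi-\hat b|>u/4)\le2\eta .
\]
Together with \eqref{chernoff} this gives
\[
\mu_N(|\hat b|>u)\le2\nu_N(|\hat b|>u/2)+C\eta Lu^{-2}.
\]
Multiply by $u^2$ and sum over $u$. The set where $|\hat b|\le2\eta^{1/2}$ contributes at most $4\eta$ to $\int|\hat b|^2d\mu_N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{gap}]
Fix an outcome as in Lemma \ref{rip}. Since $a>q$, the two lemmas give
\begin{equation}\label{ltwo}
\int|h|^2\,d\mu_N\lesssim B_2^2+\ell(N)^{-q}B_1^2
\end{equation}
for large $N$. For the remaining $N$ this follows from $|h|\le B_1$. If $q=2$, we have obtained the hypothesis of Proposition \ref{weak} with $p=2$.

If $q>2$, let $p'=2q$ and normalize $B_p=1$. Given $t>0$, put $\kappa=(2/t)^{1/(p-1)}$. The atoms with $\|b_I\|_1>\kappa$ contribute at most $\kappa^{1-p}=t/2$ to $|h|$. The other atoms satisfy $\sum\|b_I\|_1^2\le\kappa^{2-p}$. Applying \eqref{ltwo} to them, we get
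\[
\mu_N(|h|>t)\lesssim t^{-p'}+\ell(N)^{-q}B_1^2t^{-2}.
\]
Integration against $t^{q-1}dt$ over $1\le t\le B_1$ gives $\int|h|^qd\mu_N\lesssim1+\ell(N)^{-q}B_1^q$. Again Proposition \ref{weak} applies.
\end{proof}

\section{The counterexamples}\label{secdiv}

We use the following form of a theorem of Stein \cite{St}. If the maximal operator of a sequence of convolutions with bounded kernels on $\T$ is not of weak type $(1,1)$, then it is infinite almost everywhere for some $f\in L^1(\T)$. By duality in $\ell^q$, the operator $\calM_q$ is of this kind for $q\ge1$. So it suffices to disprove the weak type bound.

The construction follows Kolmogorov's scheme, with generalized Riesz products as building blocks. For divergence of the partial sums themselves along subsequences, see Konyagin \cite{Ko}.

\begin{lemma}\label{riesz}
Let $K$ be a large integer and $2^{-K/2}\le\eta\le1/2$. Let $\Gamma_1,\dots,\Gamma_v$ be nonempty $\eta T_i$-separated sets of integers $\Gamma_i\subset[T_i,3T_i/2)$, where
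\[
T_1\ge2^{K-1},\qquad T_{i+1}\ge16T_i/\eta .
\]
Distribute these sets among $K$ classes, and let $\Lambda_l$ be the union of those in class $l$. Then there are a smooth $f\ge0$ with $\|f\|_1\le1$, disjoint closed intervals $E_1,\dots,E_K$ of length $1/(20K)$ which avoid the support of $f$, and functions $W_l\ge c\log l$ on $E_l$, such that
\begin{equation}\label{main}
\int f(y)e(-ny)\cot\pi(x-y)\,dy=|\Gamma_i|^{-1/2}W_l(x)+O(1)
\end{equation}
whenever $x\in E_l$ and $n\in\Gamma_i\subset\Lambda_l$. The constants are absolute.
\end{lemma}

\begin{proof}
Let
\[
F_i(y)=\frac12\Big|1+|\Gamma_i|^{-1/2}\sum_{n\in\Gamma_i}e(ny)\Big|^2 .
\]
The coefficient of $F_i$ is $1$ at the frequency $0$ and $\frac12|\Gamma_i|^{-1/2}$ on $\pm\Gamma_i$. Its other frequencies have modulus in $[\eta T_i,T_i/2]$. Hence each point of $\{0\}\cup\Gamma_i$ has distance at least $\eta T_i$ from all other frequencies of $F_i$.

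Let $R_k\ge0$ be the product of the $F_i$ whose class is greater than $k$. Each term in the expansion of $R_k$ has frequency $\sum\lambda_i$, where $\lambda_i$ is a frequency of $F_i$, and $\lambda_i=0$ for the absent factors. If $n=0$, put $t_i=0$ for all $i$. If $n\in\Gamma_{i_0}$, put $t_{i_0}=n$ and $t_i=0$ otherwise. If $i$ is the largest index with $\lambda_i\ne t_i$, then
\[
\Big|\sum_{i'}\lambda_{i'}-n\Big|\ge\eta T_i-3\sum_{i'<i}T_{i'}\ge\eta T_i/2\ge2^{K/2-2}.
\]
It follows that $\hat R_k(0)=1$, and so $|\hat R_k|\le1$. For $n\in\Gamma_i\subset\Lambda_l$ it follows that $\hat R_k(n)$ equals $\frac12|\Gamma_i|^{-1/2}$ if $k<l$, and vanishes if $k\ge l$. Moreover, $\hat R_k$ vanishes at all other integers at distance less than $2^{K/2-2}$ from such an $n$ or from $0$. For these $n$, including $n=0$, and for smooth $\psi$ on $\T$, we conclude that
\begin{equation}\label{local}
\int\psi(y)R_k(y)e(-ny)\,dy=\hat R_k(n)\int\psi+O(2^{-K/2}\|\psi''\|_\infty).
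\end{equation}

Fix a smooth $\phi\ge0$ on $\R$, supported in $[0,1]$, with integral one. Put $\delta=1/(20K)$ and
\[
\phi_k(y)=\phi(y/\delta-4k),\qquad f=\sum_{k=1}^K\phi_kR_k,\qquad
E_l=[(4l-2)\delta,(4l-1)\delta].
\]
All supports and all $E_l$ lie in $[0,1/4]$, and $E_l$ has distance at least $\delta$ from the supports. By \eqref{local} with $n=0$, we have $\|f\|_1\le1$ for large $K$.

For $x\in E_l$ apply \eqref{local} to $\psi(y)=\phi_k(y)\cot\pi(x-y)$, which satisfies $\|\psi''\|_\infty\lesssim K^3$. Summing over $k$ gives \eqref{main} with
\[
W_l(x)=\frac12\sum_{k<l}\int\phi_k(y)\cot\pi(x-y)\,dy\gtrsim\sum_{k<l}\frac1{l-k}\ge\log l .\qedhere
\]
\end{proof}

We record one more observation. Let $\Lambda$ be a finite nonempty set of integers, all at least $2^{K-1}$. The function $|\Lambda|^{-1}\sum_{n\in\Lambda}\sin^2(2\pi nx)$ takes values in $[0,1]$ and has mean $1/2+O(K2^{-K})$ on $E_l$. Thus, for large $K$,
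\begin{equation}\label{sines}
\frac1{|\Lambda|}\sum_{n\in\Lambda}|\sin2\pi nx|\ge\frac14\quad\text{on at least a quarter of }E_l .
\end{equation}

\begin{proof}[Proof of the second part of Theorem \ref{gap}]
Let $K$ be large and $\eta=\min(1/2,\ell(4^K)^{-a})$, so that $\eta$ is comparable to $(\log K)^{-a}$. For $1\le l\le K$ put
\[
Z_l=\{n_j:2^{K+l-1}<j\le2^{K+l}\}.
\]
Cut $Z_l$ into groups by intersecting it with the intervals $[(3/2)^r,(3/2)^{r+1})$. By \eqref{gapcond}, the group with index $r$ is $\eta(3/2)^r$-separated and has at most $1/\eta$ elements.

Let $U\lesssim\log\log K$ be the least integer with $(3/2)^U\ge16/\eta$. In each $Z_l$ keep the nonempty groups whose index lies in one residue class modulo $U$, chosen to retain as many elements as possible. Then discard the lowest of these groups. Any two groups that remain, from the same $Z_l$ or not, have indices differing by at least $U$. At least $|Z_l|/(2U)$ elements of $Z_l$ remain.

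If $q<2$, let the $\Gamma_i$ be the remaining groups. If $q\ge2$, replace each remaining group by one of its elements. In either case assign to class $l$ the sets that come from $Z_l$. With $N=2^{K+l}$ we have
\begin{align*}
|\Gamma_i|&\le1/\eta, & |\Lambda_l|/N&\ge1/(4U) &&(q<2),\\
|\Gamma_i|&=1, & |\Lambda_l|/N&\ge\eta/(4U) &&(q\ge2).
\end{align*}
Take $f$ from Lemma \ref{riesz}. By \eqref{dirichlet} and \eqref{main},
\[
S_nf(x)=|\Gamma_i|^{-1/2}W_l(x)\sin(2\pi nx)+O(1)\qquad(x\in E_l,\ n\in\Gamma_i\subset\Lambda_l).
\]
Let $l\ge K/2$. On a quarter of $E_l$, H\"older's inequality and \eqref{sines} give
\[
\calM_qf(x)\ge\Big(\frac{|\Lambda_l|}N\Big)^{1/q}\frac1{|\Lambda_l|}\sum_{n\in\Lambda_l}|S_nf(x)|
\gtrsim\frac{(\log K)^{1-a/\max(q,2)}}{\log\log K}.
\]
These quarters have total measure at least $1/160$, and $\|f\|_1\le1$. The right side tends to infinity with $K$, so $\calM_q$ is not of weak type $(1,1)$.
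\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Start with $n_1=1$ and $n_2=2$. We extend the sequence in stages, one for each large $K$. Suppose that the last gap chosen is $d$, and that $\omega(j)\ge d$ for all indices still to come.

Apply Lemma \ref{riesz} with $\eta=1/2$ and $\Lambda_l=\Gamma_l=\{\xi_l\}$, where $\xi_l=2^K32^l$. For an integer $Q\ge d$ consider the measure
\[
\lambda=\frac1Q\sum_{k=0}^{Q-1}f(k/Q)\,\delta_{k/Q}.
\]
Choose $Q$ so large that $\lambda$ has mass at most $2$, and that \eqref{main} holds for the frequencies $\xi_l$ with $d\lambda$ in place of $f\,dy$. This is possible because Riemann sums converge uniformly for $x\in E_l$. The character $e(-ny)$ depends only on $n$ modulo $Q$ on the support of $\lambda$. Therefore
\begin{equation}\label{periodic}
S_n\lambda(x)=W_l(x)\sin(2\pi nx)+O(1)\qquad(x\in E_l,\ n\equiv\xi_l\bmod Q).
\end{equation}

First repeat the gap $d$ until the index exceeds $2^K$ and $\omega\ge(K+1)Q$ at all later indices. Then do the following for $l=1,\dots,K$. Add one gap from $(lQ,(l+1)Q]$, chosen so that the new term is congruent to $\xi_l$ modulo $Q$, and repeat the gap $(l+1)Q$ until the number of terms has doubled. The gaps never decrease, and $n_j\le j\omega(j)$ throughout.

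By \eqref{periodic} and \eqref{sines}, the mean of $|S_{n_j}\lambda|$ up to the end of the $l$-th run is at least $c\log K$ on a quarter of $E_l$, for each $l\ge K/2$. Only finitely many partial sums are involved. So the same holds, with a smaller $c$, for a Fej\'er mean of $\lambda$ of high order, whose $L^1$ norm is at most $2$. Hence $\calM_1$ is not of weak type $(1,1)$.
\end{proof}

\end{document}
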